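\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newtheorem{lemma}{Lemma}[section]

\title{A Simple ``Four Russians'' Algorithm for the\\ Longest Common Increasing Subsequence Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Longest Common Increasing Subsequence (LCIS) problem we are given two sequences of $n$ integers and
look for a longest strictly increasing subsequence of both. Agrawal and Gawrychowski [ISAAC 2020] solved it,
together with its weakly increasing version (LCWIS), in $\Oh(n^{2}\log\log n/\sqrt{\log n})$ time by
interleaving two different algorithms. We give a short proof of their result. It applies the ordinary
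``Four Russians'' technique to the ordinary quadratic recurrence, after renumbering the values on the
boundary of each block, and needs only sorting and one lookup table. The argument also gives a better
bound: $\Oh(n^{2}(\log\log n)^{2}/\log n)$ with one level of blocks, and
$\Oh(n^{2}(\log\log n)^{2}/\log^{2}n)$ with two, for both problems.
\end{abstract}

\section{Introduction}

The Longest Common Subsequence (LCS) of two strings of length $n$ can be found by filling an $n\times n$
table~\cite{WagnerF74}. The ``Four Russians'' technique cuts this table into small blocks and looks up the
effect of each block instead of computing it. On a word RAM this takes $\Oh(n^{2}/\log^{2}n)$ time over a
constant alphabet~\cite{MasekP80}. Bille and Farach-Colton~\cite{BilleF08} handled arbitrary alphabets at
the cost of an extra factor of $(\log\log n)^{2}$, which Grabowski~\cite{Grabowski16} reduced to
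$\log\log n$. Our subject is the following variant.

\begin{framed}
\noindent\textbf{Problem:} Longest Common Increasing Subsequence (LCIS)

\noindent\textbf{Input:} two sequences of integers, $A[1..n]$ and $B[1..n]$

\noindent\textbf{Output:} the maximum length of a strictly increasing sequence that is a subsequence of
both $A$ and $B$.
\end{framed}

\noindent
Asking for a non-decreasing sequence instead defines the Longest Common Weakly Increasing Subsequence
(LCWIS) problem. Yang, Huang and Chao~\cite{YangHC05} solved LCIS in quadratic time, and under SETH neither
problem admits an $\Oh(n^{2-\epsilon})$ time algorithm~\cite{DurajKP19,Polak18}.

Saving logarithmic factors appeared to be harder than for LCS. Duraj~\cite{Duraj20} obtained
$\Oh(n^{2}(\log\log n)^{2}/\log^{1/6}n)$ time for LCIS by proving that only few pairs of equal elements
matter. Agrawal and Gawrychowski~\cite{AgrawalG20} reached $\Oh(n^{2}\log\log n/\sqrt{\log n})$ for both
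LCIS and LCWIS. They treat frequent elements with a bit-packed three-dimensional recurrence, treat rare
elements with synchronised binary searches over batched search trees, and convert between the two
representations. The best bound for LCIS that we are aware of is $\Oh(n^{2}(\log\log n)^{2}/\log^{2/3}n)$,
from Agrawal's thesis~\cite{Agrawal21}, which refines that algorithm.

\paragraph{Our contribution.}
We give a self-contained proof of the theorem of Agrawal and Gawrychowski in a stronger form:
\emph{LCIS and LCWIS can be solved deterministically on a word RAM in
$\Oh(n^{2}(\log\log n)^{2}/\log^{2}n)$ time and $\Oh(n)$ space.} With more space, an optimal subsequence
can be reported within the same time. The algorithm treats all elements alike, and its only data structures
are arrays.

The obstacle to tabulating the quadratic recurrence for LCIS is that adjacent entries may be far apart, so
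their differences do not give a short description of the boundary of a block. We observe that differences
are not needed. The recurrence only compares, copies and adds one, so every number inside a small block is
close to one of the numbers that entered it. We delete all the other integers and renumber the remaining
ones, after which every number has $\Oh(\log\log n)$ bits.

The ingredients around this observation are known. The recurrence is essentially the one stated by Zhu,
Wang, Wang and Wang~\cite{ZhuWWW16}, and tabulating blocks is the method of Masek and
Paterson~\cite{MasekP80}. Renaming the symbols once per large block and then tabulating small blocks is due
to Bille and Farach-Colton~\cite{BilleF08}. The closest technique is that of Chan and Hair~\cite{ChanH26}
for the discrete Fr\'echet distance, who use two levels of blocks and replace the boundary values by their
ranks. Their recurrence takes only minima and maxima. Our renumbering is a version of this standard rank
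reduction that leaves room for the increments.

\paragraph{Overview of the paper.}
Section~\ref{sec:first} derives the recurrence, shows how to renumber a block, and arrives at
$\Oh(n^{2}(\log\log n)^{2}/\log n)$ time. This already implies the bounds for LCIS
of~\cite{AgrawalG20,Agrawal21}. Section~\ref{sec:second}, which is needed only for the second logarithmic
factor, applies the same renumbering to larger blocks. Section~\ref{sec:weakly} obtains the results for
LCWIS by changing one comparison.

\section{Preliminaries}

We use the word RAM with words of $\Omega(\log n)$ bits and the usual arithmetic and bitwise operations,
and measure space in words. Logarithms are binary, $\max\emptyset=0$, and $n$ is larger than a suitable
constant. After sorting in $\Oh(n\log n)$ time, we may assume that all elements belong to
$\{1,\ldots,2n\}$. Appending copies of $0$ to $A$ and copies of $2n+1$ to $B$ does not change the answer.
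Hence we may assume that $n$ is divisible by the side of the blocks that we use, and our bounds also hold
for sequences of different lengths not exceeding $n$.

A pair $(i,j)$ with $A[i]=B[j]$ is a \emph{matching pair}. A \emph{chain} is a sequence of matching pairs
in which $(i',j')$ can be followed by $(i,j)$ only if $i'<i$, $j'<j$ and $B[j']<A[i]$. The answer to LCIS is
thus the length of a longest chain. For a matching pair $(i,j)$, let $L(i,j)$ be the length of a longest
chain ending with $(i,j)$.

\section{First Solution}
\label{sec:first}

Our first goal is to solve LCIS in $\Oh(n^{2}(\log\log n)^{2}/\log n)$ time.

We use two tables, one passing information down the columns and the other along the rows.
For $1\le i,j\le n$, let $C[0][j]=R[i][0]=0$ and
\begin{align*}
C[i][j] &= \max\{\,L(i',j) : 1\le i'\le i,\ A[i']=B[j]\,\},\\
R[i][j] &= \max\{\,C[i-1][j'] : 1\le j'\le j,\ B[j']<A[i]\,\}.
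\end{align*}
The answer is $\max_{j}C[n][j]$.

\begin{lemma}
\label{lem:rec}
For all $1\le i,j\le n$,
\begin{align}
C[i][j] &=
\begin{cases}
\max\{C[i-1][j],\ R[i][j-1]+1\} & \text{if } A[i]=B[j],\\
C[i-1][j] & \text{otherwise,}
\end{cases}
\label{eq:C}\\
R[i][j] &=
\begin{cases}
\max\{R[i][j-1],\ C[i-1][j]\} & \text{if } B[j]<A[i],\\
R[i][j-1] & \text{otherwise.}
\end{cases}
\label{eq:R}
\end{align}
\end{lemma}

\begin{proof}
Let $(i,j)$ be a matching pair. By the two definitions, $R[i][j-1]$ is the maximum of $L(i',j')$ over the
matching pairs with $i'<i$, $j'<j$ and $B[j']<A[i]$. These are exactly the pairs that can precede $(i,j)$ in
a chain, so $L(i,j)=R[i][j-1]+1$. Now \eqref{eq:C} follows by separating the term $i'=i$ in the definition
of $C$, and \eqref{eq:R} by separating the term $j'=j$ in the definition of $R$.
\end{proof}

A \emph{block} of side $m$ is the intersection of $m$ consecutive rows and $m$ consecutive columns. When
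discussing a single block, we number its rows and columns from $1$ to $m$. Its \emph{input} is the list of
$4m$ numbers
\[ A[i],\quad B[j],\quad R[i][0],\quad C[0][j] \qquad (1\le i,j\le m), \]
and its \emph{output} is the list of $2m$ numbers $R[i][m]$ and $C[m][j]$. To \emph{evaluate} an input is
to compute the output by \eqref{eq:C} and \eqref{eq:R}. This makes sense for any list of $4m$ non-negative
integers, whether or not it comes from an instance of LCIS.

We partition the $n\times n$ grid into $(n/m)^{2}$ blocks and visit them row by row, from left to right.
The values of $R$ and $C$ in the input of a block are then outputs of its left and upper neighbours, or
zeros. It suffices to remember the latest value of $R$ in every row and of $C$ in every column, which takes
$\Oh(n)$ space. The next lemma makes all numbers in a block small.

\begin{lemma}
\label{lem:compress}
Given the input $X$ of a block of side $m$, in $\Oh(m\log m)$ time we can construct another input $X'$ for a
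block of side $m$ such that:
\begin{enumerate}
\item all numbers in $X'$, and all numbers computed while evaluating it, are smaller than $16m^{2}$,
\item the output for $X$ can be recovered from the output for $X'$ in $\Oh(m)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=2m$. Sort the numbers $\lfloor x/d\rfloor$ and $\lfloor x/d\rfloor+1$, over all $x$ in $X$, and
remove duplicates to obtain $q_{0}<\ldots<q_{s-1}$, where $s\le 8m$. Define
\[ S=\{\,q_{t}d+r : 0\le t<s,\ 0\le r<d\,\}, \qquad \varphi(q_{t}d+r)=td+r. \]
The set $S$ contains $x,x+1,\ldots,x+d$ for every $x$ in $X$. For $z\in S$, the value $\varphi(z)$ is the
number of elements of $S$ smaller than $z$. Consequently, $\varphi$ is strictly increasing, its values are
smaller than $sd\le16m^{2}$, and
\begin{equation}
\label{eq:succ}
\varphi(z+1)=\varphi(z)+1 \quad\text{whenever } z,z+1\in S.
\end{equation}
We obtain $X'$ by applying $\varphi$ to all $4m$ numbers in $X$. Only the array $q$ is stored. With it,
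computing $\varphi$ takes one binary search and computing $\varphi^{-1}$ takes constant time.

The evaluation of $X$ never leaves $S$. Indeed, each entry $C[i][j]$ or $R[i][j]$ has the form $x+e$, where
$x$ is in $X$ and $0\le e<i+j$. This holds with $e=0$ for the entries given in the input, and every other
entry is a copy of one with index sum $i+j-1$, possibly increased by one. For the same reason the
intermediate value $R[i][j-1]+1$ has this form. As $i+j\le d$, all these numbers belong to $S$.

It follows, by induction on $i+j$, that evaluating $X'$ produces the entries $\varphi(C[i][j])$ and
$\varphi(R[i][j])$: being strictly increasing, $\varphi$ preserves the outcome of comparing $A[i]$ with
$B[j]$ and commutes with $\max$, and by \eqref{eq:succ} it commutes with adding one to $R[i][j-1]$. This
proves the first claim, and applying $\varphi^{-1}$ to the output proves the second.
\end{proof}

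It remains to tabulate. Let
\[ k=\lceil 4+6\log\log n\rceil, \qquad
   b=\left\lfloor\frac{\log n}{8k}\right\rfloor=\Theta\!\left(\frac{\log n}{\log\log n}\right). \]
For every $m\le\log^{3}n$ we have $16m^{2}\le 2^{k}$, so the numbers in the first claim of
Lemma~\ref{lem:compress} fit in $k$ bits. An input for a block of side $b$ that consists of $k$-bit numbers
occupies $4bk\le\frac12\log n$ bits, so there are at most $\sqrt{n}$ such inputs. We evaluate all of them and
store their outputs, each packed into one word, in a table $T$ indexed by the packed input. If some number in
the output needs more than $k$ bits, the entry is left blank; it will never be accessed. Building $T$ takes
$\Oh(\sqrt{n}\,b^{2})=o(n)$ time and space.

Now take $m=b$. For each block we construct $X'$ by Lemma~\ref{lem:compress}, pack it into a word, read its
output from $T$, and recover the original output. This costs $\Oh(b\log b)$ per block, so the total time is
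\[ \Oh\!\left(\frac{n^{2}}{b^{2}}\cdot b\log b\right)
   =\Oh\!\left(\frac{n^{2}(\log\log n)^{2}}{\log n}\right), \]
which is $o(n^{2}\log\log n/\sqrt{\log n})$.

\paragraph{Reporting a subsequence.}
Let $\ell$ be the answer, and start at an entry $C[n][j]=\ell$. While the current entry is positive, move to
an entry from which \eqref{eq:C} or \eqref{eq:R} obtained its value, and report the matching pair $(i,j)$
whenever moving from $C[i][j]$ to $R[i][j-1]$. Such a move decreases the value by one and the other moves
preserve it, so $\ell$ pairs are reported. Between reporting $(i,j)$ and the next pair, the walk goes left in
$R$, moves to some $C[i-1][j']$ with $j'<j$ and $B[j']<A[i]$, and goes up in $C$. Hence the reported pairs,
reversed, form a chain.

To carry out the walk, we save the inputs of all blocks of side $m$, using $\Oh(n^{2}/m)$ words, and evaluate
a block directly when the walk enters it. The walk only goes up and left, so it enters $\Oh(n/m)$ blocks and
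takes $\Oh(nm)$ time, which is negligible for $m\le\log^{3}n$.

\section{Second Solution}
\label{sec:second}

We now reduce the time to $\Oh(n^{2}(\log\log n)^{2}/\log^{2}n)$.

The first solution spends $\Oh(b\log b)$ time preparing a single lookup. To share this cost among many
lookups, we take $m=b^{3}\le\log^{3}n$ and keep the same table $T$. A block of side $m$ is processed in three
steps.
\begin{enumerate}
\item Construct $X'$ by Lemma~\ref{lem:compress}. Cut each of its four lists into $m/b$ pieces of $b$
consecutive numbers, and pack each piece into a word.
\item Evaluate $X'$ by partitioning the block into $(m/b)^{2}$ small blocks of side $b$ and visiting them row
by row. The input of a small block consists of four packed pieces, each prepared in the first step or output
by its left or upper neighbour. Concatenate them, look up the result in $T$, and split it into the two pieces
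of the output.
\item Unpack the output for $X'$ and recover the original output.
\end{enumerate}
Every number entering or leaving a small block occurs in the evaluation of $X'$, so it fits in $k$ bits by
Lemma~\ref{lem:compress}. Thus all lookups are valid and each small block takes constant time. The three
steps cost $\Oh(m\log m+(m/b)^{2})=\Oh(b^{4})$, and the total time is
\[ \Oh\!\left(\frac{n^{2}}{b^{6}}\cdot b^{4}\right)
   =\Oh\!\left(\frac{n^{2}(\log\log n)^{2}}{\log^{2}n}\right). \]
Computing the length still takes $\Oh(n)$ space, and a subsequence is reported as before.

\section{Longest Common Weakly Increasing Subsequence}
\label{sec:weakly}

For LCWIS we replace $B[j']<A[i]$ by $B[j']\le A[i]$ in the definitions of a chain and of $R$, and
accordingly $B[j]<A[i]$ by $B[j]\le A[i]$ in \eqref{eq:R}. The proof of Lemma~\ref{lem:rec} and the walk that
reports a subsequence hold with the same replacement. The proof of Lemma~\ref{lem:compress} is unchanged,
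because a strictly increasing map also preserves the outcome of the new comparison. With $T$ built from the
modified recurrence, both solutions therefore work for LCWIS within the same time and space.

\section{Conclusions}

The ``Four Russians'' technique does apply to LCIS and LCWIS. It does not require adjacent entries of the
table to be close to each other: it is enough that every entry of a block is close to some number in its
input. The resulting bound is within a factor of $\log\log n$ of Grabowski's bound for LCS over general
alphabets~\cite{Grabowski16}. His algorithm spends only one bit per boundary value, whereas ours spends
$\Theta(\log\log n)$, and we do not know whether this last factor can be removed.

\end{document}
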